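\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Ah}{A^{\mathrm{hom}}}
\newcommand{\wt}{\widetilde}
\newcommand{\ob}{\overline{\omega}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{\textbf{Sharp spectral error bounds and first-order asymptotics for high contrast periodic problems with a defect}}
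\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a divergence form operator $A_\e$ whose $\e$-periodic coefficients have contrast $\e^2$ and are altered in a bounded domain, the defect. Its spectrum is known to converge to that of a two-scale operator $A_0$, with an error bound $C\e^{1/2}$ for the eigenvalues in the gaps. We prove the bound $C\e$ for these eigenvalues, for their eigenfunctions in $L^2$, and for the whole spectrum in any bounded interval. We also upgrade the strong two-scale resolvent convergence to an estimate in the operator norm. The inclusions need only be Lipschitz and the defect of class $C^2$. We then find the next term. If the normal to the defect is irrational almost everywhere, then $\e^{-1}(\lambda_\e-\lambda_0)$ converges, and the limit is determined by a surface energy which we compute. It follows that the order $\e$ is optimal. Without the condition on the normal the limit need not exist.
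\end{abstract}

\section{Introduction}

The medium studied in this paper is a stiff matrix containing an $\e$-periodic array of soft inclusions. In a bounded region $\Omega_2$ the composite is replaced by a third, homogeneous material. When the contrast is of order $\e^2$, the spectrum of the periodic medium has gaps, and the defect $\Omega_2$ can trap modes with eigenvalues in these gaps. We ask how accurately the spectrum of the corresponding operator $A_\e$, and the trapped modes in particular, are described by the two-scale limit operator $A_0$.

For the purely periodic medium the limit spectrum was found by Hempel and Lienau \cite{HL} and by Zhikov \cite{Zh1,Zh2}. Operator estimates of order $\e$ are due to Cherednichenko and Cooper \cite{CC}. Cooper, Kamotski and Smyshlyaev \cite{CKS} obtained such estimates, and bounds for the spectra, in terms of the two-scale operator itself. These proofs use the Floquet--Bloch transform, which is not available once there is a defect. For error estimates in bounded domains see Fu \cite{Fu} and Bonhomme, Duerinckx and Gloria \cite{BDG}.

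In the presence of a defect, Kamotski and Smyshlyaev \cite{KS} showed for smooth geometries that every eigenvalue of $A_0$ in a gap lies within $C\e^{1/2}$ of an eigenvalue of $A_\e$, with the same bound for the modes. Cherdantsev \cite[Theorem 2.1]{Ch} proved strong two-scale resolvent convergence and Hausdorff convergence of the spectra, both without a rate. He also showed that multiplicities are preserved, so that the bound $C\e^{1/2}$ applies to the entire cluster of eigenvalues. The qualitative theory was extended to random media in \cite{CCV}. As far as we know, the exponent $1/2$ has not been improved.

We show that the correct exponent is $1$ and compute the coefficient of $\e$. The number $\e^{1/2}$ is the size of the boundary layer in the energy norm, and only its square enters the quadratic form of the resolvent. This is a variational form of the duality argument of the uniformly elliptic theory, see \cite{Gr,Su} and, for interfaces, Senik \cite{Se}. At high contrast there is a further obstacle. The cells with resonant inclusions fill the exterior of the defect only up to a layer of width $\e$, and cutting off such a layer again costs $\e^{1/2}$. We avoid this loss by deforming the unfolding operator of \cite{ADH,CDG} into an isometry which spreads the missing volume over a region of fixed size. Unfolding was used for spectral error bounds in \cite{Fu}, and an isometric identification of the two spaces in \cite{CKS}.

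First-order corrections to eigenvalues are known for uniformly elliptic Dirichlet problems. They were found by Santosa, Moskow and Vogelius \cite{SV,MV} for polygons, and by Prange \cite{Pr} and Zhuge \cite{Zhu} for smooth uniformly convex domains; see also \cite{Mo}. The latter results rest on the analysis of boundary layer tails begun by G\'erard-Varet and Masmoudi \cite{GM}. We borrow from \cite{GM} the lifting of a half-space to the cylinder $\T^n\times\R$. However, we only need the energy of the layer, and we obtain it by a version of the two-scale convergence for boundary layers of Allaire and Conca \cite{AC}. For this reason neither convexity nor a Diophantine condition is required.

The paper is arranged as follows. Section \ref{s2} describes the problem and states the results. Section \ref{s3} collects auxiliary estimates. In Section \ref{s4} we approximate the resolvent of $A_\e$, and in Section \ref{s5} we deduce the error bounds (Theorem \ref{th1}). The first-order term (Theorem \ref{th2}) is derived in Section \ref{s6}. The last section shows that the results are sharp (Theorem \ref{th3}).

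\section{Notation, formulation of the problem and the main results}\label{s2}

Let $n\ge2$ and $Q=[0,1)^n$. Let $Q_0$ be a Lipschitz domain with closure in $(0,1)^n$ such that $Q_1=Q\setminus\overline{Q_0}$ is connected. The sets $\e(\zeta+Q)$ and $\e(\zeta+Q_0)$, $\zeta\in\Z^n$, are called cells and inclusions. Functions on $Q$ are extended periodically and regarded as functions on the torus $\T^n$. We write $\av h=\int_Qh\,dy$ and $h^\e(x)=h(x/\e)$. Functions are real, and repeated indices are summed.

The defect $\Omega_2$ is a bounded domain with boundary $\Gamma$ of class $C^2$, and $\Omega_1=\R^n\setminus\overline{\Omega_2}$. We denote by $\nu$ the unit normal pointing into $\Omega_1$ and by $d(x)$ the signed distance to $\Gamma$, positive in $\Omega_1$. Let $\Omega_0^\e$ be the union of the inclusions contained in $\Omega_1$, and $\wt\Omega_0^\e$ the union of those which meet $\Gamma$. Given $a_0,a_1,a_2>0$, put
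\[
a_\e=a_0\e^2\ \text{ in }\Omega_0^\e,\qquad a_\e=\wt a_0(x,\e)\ \text{ in }\wt\Omega_0^\e,\qquad a_\e=a_i\ \text{ in the rest of }\Omega_i,\ i=1,2.
\]
As in \cite{Ch}, the measurable function $\wt a_0$ satisfies one of the conditions
\[
(\mathrm B_0)\quad \wt a_0=a_0\e^2,\qquad\qquad(\mathrm B_\theta)\quad \wt A_0\e^{2-\theta}\le\wt a_0\le\wt B_0\e^{2-\theta},
\]
with fixed $\theta\in(0,2]$ and $\wt A_0,\wt B_0>0$. The operator $A_\e$ in $L^2(\R^n)$ is generated by the form $\fa(\phi,\chi)=\int a_\e\nabla\phi\cdot\nabla\chi$ on $H^1(\R^n)$. We write $\fa[\phi]=\fa(\phi,\phi)$ and $R_\e=(A_\e+1)^{-1}$.

The correctors $N_j\in H^1(\T^n)$ are defined by
\[
\int_{Q_1}\nabla(y_j+N_j)\cdot\nabla\phi\,dy=0\ \ \text{for all }\phi\in H^1(\T^n),\qquad\Delta N_j=0\ \text{ in }Q_0,\qquad\av{N_j}=0.
\]
With $a^\circ=a_1\one_{Q_1}$ we set
\[
\Ah_{ij}=\av{a^\circ(\delta_{ij}+\partial_iN_j)},\qquad q_{ij}=a^\circ(\delta_{ij}+\partial_iN_j)-\Ah_{ij}.
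\]
The matrix $\Ah$ is symmetric and positive definite. Let $\bA=\Ah$ in $\Omega_1$ and $\bA=a_2I$ in $\Omega_2$. The limit operator $A_0$ acts in the subspace $\mathcal H_0=L^2(\R^n)+L^2(\Omega_1;L^2(Q_0))$ of $L^2(\R^n\times Q)$. It is generated by the form
\[
u+v\mapsto\int_{\R^n}\bA\nabla u\cdot\nabla u\,dx+a_0\int_{\Omega_1}\int_{Q_0}|\nabla_yv|^2\,dy\,dx,\qquad u\in H^1(\R^n),\ v\in L^2(\Omega_1;H^1_0(Q_0)).
\]
We put $R_0=(A_0+1)^{-1}$ on $\mathcal H_0$ and $R_0=0$ on its orthogonal complement.

Let $T=-a_0\Delta$ be the Dirichlet operator in $Q_0$, with eigenvalues $\lambda_j$ and eigenfunctions $\varphi_j$, $j\ge1$. For real $z\notin\sigma(T)$ let $b_z=(T-z)^{-1}1$, extended by zero to $Q$, and
\[
\omega_z=1+zb_z,\qquad\beta(z)=z\av{\omega_z},\qquad\ob_z=\av{\omega_z}\one_{\Omega_1}+\one_{\Omega_2}.
\]
By \cite{Zh2} and \cite[Theorem 7.1]{Ch}, $\sigma_{\rm ess}(A_0)=\{z\ge0:\beta(z)\ge0\}\cup\sigma(T)$. Thus an eigenvalue $\lambda_0$ in a gap satisfies $\lambda_0\notin\sigma(T)$ and $\beta(\lambda_0)<0$. Its eigenfunctions are equal to $u(x)\omega_{\lambda_0}(y)$ for $x\in\Omega_1$ and to $u(x)$ for $x\in\Omega_2$, where $u$ runs over the space
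\begin{equation}\label{N}
\mathcal N=\{u\in H^1(\R^n):-\nabla\cdot\bA\nabla u=\lambda_0\ob_{\lambda_0}u\},\qquad\|u\|_{\mathcal N}^2=\av{\omega_{\lambda_0}^2}\int_{\Omega_1}u^2+\int_{\Omega_2}u^2.
\end{equation}

We call \emph{resonant} the inclusions in $\Omega_0^\e$ and, in the case $(\mathrm B_0)$, also those in $\wt\Omega_0^\e$. The union of their cells is denoted by $U_\e$. Let $\Sigma_\e=\wt\Omega_0^\e$ in the case $(\mathrm B_\theta)$ with $\theta<2$, and $\Sigma_\e=\emptyset$ otherwise. Let $I_\e$ be the union of $\Sigma_\e$ and the resonant inclusions, and let $T_\e$ be the Dirichlet operator $-\nabla\cdot a_\e\nabla$ in $I_\e$. Its resolvent $G_z=(T_\e-z)^{-1}$ is applied in each inclusion separately, and the result is extended by zero. Put
\[
\omega_{z,\e}=1+zG_z1.
\]
This function equals $\omega_z(x/\e)$ in $U_\e$, is $1+O(\e^\theta)$ in $\Sigma_\e$, and equals $1$ elsewhere.

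\begin{theorem}\label{th1}
The following holds for small $\e$, with constants independent of $\e$.

(i) The isometry $J_\e:L^2(\R^n)\to L^2(\R^n\times Q)$ defined in \eqref{J} satisfies
\[
\|J_\e R_\e-R_0J_\e\|\le C\e\ \text{ in the case }(\mathrm B_0),\qquad\|J_\e R_\e-R_0J_\e\|\le C\e^{\min(\theta,1)}\ \text{ in the case }(\mathrm B_\theta).
\]

(ii) In all cases, and for every $\Lambda>0$,
\[
\sup_{\lambda\in\sigma(A_\e)\cap[0,\Lambda]}\dist(\lambda,\sigma(A_0))+\sup_{\lambda\in\sigma(A_0)\cap[0,\Lambda]}\dist(\lambda,\sigma(A_\e))\le C_\Lambda\e.
\]

(iii) Let $\lambda_0$ be an eigenvalue of $A_0$ of multiplicity $m$ in a gap of its essential spectrum, and the only point of $\sigma(A_0)$ in $[\lambda_0-\delta,\lambda_0+\delta]$. Then the spectrum of $A_\e$ in this interval consists of exactly $m$ eigenvalues $\lambda_{\e,1}\le\dots\le\lambda_{\e,m}$, counted with multiplicity, and
\begin{equation}\label{rate}
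|\lambda_{\e,i}-\lambda_0|\le C\e.
\end{equation}
For every normalized $u_\e$ in the span of their eigenfunctions there is $u\in\mathcal N$ with
\begin{equation}\label{ratef}
\|u_\e-\omega_{\lambda_0,\e}u\|_{L^2(\R^n)}\le C\e.
\end{equation}
\end{theorem}

To describe the next term we make two assumptions:
\begin{gather}
\text{for almost every $s\in\Gamma$ the vector $\nu(s)$ is not a multiple of an element of $\Z^n$},\label{irr}\\
\|\wt a_0(\cdot,\e)-\wt a_i\|_{L^\infty(\wt\Omega_0^\e\cap\Omega_i)}\to0\quad\text{for some constants }\wt a_1,\wt a_2.\label{rule}
\end{gather}
Condition \eqref{irr} holds if $\Omega_2$ is strictly convex or $\Gamma$ is real analytic, and for almost every rotation of any defect. Condition \eqref{rule} holds automatically, with $\wt a_1=\wt a_2=0$, unless $\theta=2$. For $\theta=2$ the constants are taken positive; `removed' boundary inclusions correspond to $\wt a_i=a_i$.

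Fix a unit vector $\nu$ and $\xi\in\R^n$. Let $\ell_-(\nu)$ and $\ell_+(\nu)$ be the infimum and the supremum of $y\cdot\nu$ over $Q_0$. Put $\ell=\ell_+$ in the case $(\mathrm B_0)$ and $\ell=\ell_-$ otherwise. On the cylinder $\T^n\times\R$, with $y\in Q$, define
\[
\alpha_\nu(y,t)=\begin{cases}0,&y\in Q_0,\ \ t>y\cdot\nu-\ell_-(\nu),\\ \wt a_{i(t)},&y\in Q_0,\ \ y\cdot\nu-\ell_+(\nu)\le t\le y\cdot\nu-\ell_-(\nu),\\ a_{i(t)}&\text{otherwise},\end{cases}
\]
where $i(t)=1$ for $t>0$ and $i(t)=2$ for $t\le0$. Let $\xi^-$ be the vector such that $\xi^--\xi$ is parallel to $\nu$ and $a_2\xi^-\cdot\nu=\Ah\xi\cdot\nu$. Put $(\xi_t,\sigma_t)=(\xi,\Ah\xi)$ for $t>0$ and $(\xi_t,\sigma_t)=(\xi^-,a_2\xi^-)$ for $t\le0$. Fix a smooth function $\eta(t)$, equal to $0$ for $t\le3\sqrt n$ and to $1$ for $t\ge4\sqrt n$, and set
\[
D=\nabla_y+\nu\partial_t,\qquad\bE=\xi_t+D\big(\eta(t)N(y)\cdot\xi\big),\qquad c_{jkl}=\av{N_jq_{kl}}.
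\]
The two surface densities are
\begin{align}
\gamma(\nu,\xi)&=\inf_{\Phi\in C_0^\infty(\T^n\times\R)}\int_\R\Big(\av{\alpha_\nu|\bE+D\Phi|^2}-\sigma_t\cdot\xi_t\Big)dt-c_{jkl}(\nu_j\xi_k\xi_l+\xi_j\nu_k\xi_l-\xi_j\xi_k\nu_l),\label{gamma}\\
\kappa(\nu)&=\lambda_0^2\int_{Q_0}b_{\lambda_0}(y)\big((y+N(y))\cdot\nu-\ell(\nu)\big)\,dy.\label{kappa}
\end{align}
The integrand in \eqref{gamma} vanishes for large $|t|$. We shall see that $\gamma(\nu,\cdot)$ is a finite quadratic form.

\begin{theorem}\label{th2}
Assume \eqref{irr} and \eqref{rule}, and let $\lambda_0$ be as in Theorem \ref{th1}(iii). Then
\[
\lambda_{\e,i}=\lambda_0+\e\lambda_i'+o(\e),\qquad i=1,\dots,m,
\]
where $\lambda'_1\le\dots\le\lambda_m'$ are the eigenvalues, with respect to the norm \eqref{N}, of the quadratic form
\[
\mathcal M[u]=\int_\Gamma\big(\gamma(\nu,\nabla u|_{\Omega_1})+\kappa(\nu)u^2\big)\,ds,\qquad u\in\mathcal N.
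\]
\end{theorem}

\begin{theorem}\label{th3}
(i) For every defect satisfying \eqref{irr}, every $\lambda_0$ and every $i$, the number $\lambda_i'$ is strictly larger in the case $(\mathrm B_0)$ than in the case $(\mathrm B_\theta)$, $\theta<2$. So in at least one of the two cases the error in \eqref{rate} is exactly of order $\e$.

(ii) Let $Q_0$ be a ball concentric with $Q$, and fix any of the cases and the constants in \eqref{rule}. Then there are a ball $\Omega_2$ and an eigenvalue $\lambda_0$ for which some $\lambda_i'$ is not zero.

(iii) Condition \eqref{irr} cannot be omitted. There are a smooth convex defect and an eigenvalue $\lambda_0$ such that, in at least one of the cases $(\mathrm B_0)$ and $(\mathrm B_1)$, some $\e^{-1}(\lambda_{\e,i}-\lambda_0)$ has no limit.
\end{theorem}

\section{Some auxiliary estimates}\label{s3}

From now on $\e$ is small, and $\|\cdot\|$ and $(\cdot,\cdot)$ refer to $L^2(\R^n)$. For operators, $O(\e)$ refers to the operator norm. Let $\Gamma_\e=\{|d|<K\e\}$, where $K\ge6\sqrt n$ is any fixed number. Integration along the normals gives
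\begin{equation}\label{layer}
\|\phi\|^2_{L^2(\Gamma_\e\cap\Omega_i)}\le C\e\|\phi\|^2_{H^1(\Omega_i)},\qquad i=1,2.
\end{equation}
We use two standard facts about the transmission problem. If $u\in H^1(\R^n)$ and $\nabla\cdot\bA\nabla u=f\in L^2(\R^n)$, then
\begin{equation}\label{reg}
\|u\|_*:=\|u\|_{H^2(\Omega_1)}+\|u\|_{H^2(\Omega_2)}\le C(\|f\|+\|u\|),
\end{equation}
see \cite[Ch.~4]{Mc}. If $f$ is locally bounded, then $\nabla u$ is continuous up to $\Gamma$ from either side \cite{LV}. The latter applies to $u\in\mathcal N$, since such $u$ is locally bounded by the De Giorgi--Moser estimate.

Outside $I_\e$ we have $c\le a_\e\le C$. On each inclusion of $I_\e$ the ratio $\sup a_\e/\inf a_\e$ is bounded, and $\sup_{I_\e}a_\e\to0$. For $\phi\in H^1(\R^n)$ let $\wt\phi$ be the function with $\phi-\wt\phi\in H^1_0(I_\e)$ and $\fa(\wt\phi,v)=0$ for all $v\in H_0^1(I_\e)$. The space of all such $\wt\phi$ is denoted by $W_\e$. Then
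\begin{equation}\label{ext}
\fa[\phi]=\fa[\wt\phi]+\fa[\phi-\wt\phi],\qquad\|\nabla\wt\phi\|^2\le C\fa[\wt\phi],\qquad\|\phi-\wt\phi\|\le C\e\|\nabla(\phi-\wt\phi)\|\le C\e\|\nabla\phi\|.
\end{equation}
The second inequality follows from the minimality of $\wt\phi$ and the extension lemma \cite[Lemma 3.2]{JKO}: every $\phi\in H^1(Q_1)$ extends to $Q$ with $\|\nabla\phi\|_{L^2(Q_0)}\le C\|\nabla\phi\|_{L^2(Q_1)}$. The third is the Friedrichs inequality in each inclusion.

Fix a real $z\notin\sigma(T)$. After rescaling, $T_\e$ becomes $T$ on a resonant inclusion, and $\e^{-\theta}$ times a uniformly elliptic operator on an inclusion of $\Sigma_\e$. Hence $G_z$ is uniformly bounded in $L^2$ and, by \cite[Theorem 8.15]{GT}, in $L^\infty$. On $\Sigma_\e$ both norms are $O(\e^\theta)$.

\begin{lemma}\label{Lav}
Let $\phi,\chi\in H^1(\R^n)$ and $\|h\|_{L^\infty}\le1$. Then
\begin{equation}\label{comm}
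\|G_z(h\phi)-\phi\,G_zh\|\le C\e\|\nabla\phi\|,\qquad\Big|(G_z\phi,\phi)-\int\phi^2G_z1\Big|\le C\e^2\|\nabla\phi\|^2.
\end{equation}
If $h$ has zero mean over every cell which does not meet $\Gamma$, then
\begin{equation}\label{mean}
\Big|\int h\phi\chi\Big|\le C\e\|\phi\|_{H^1}\|\chi\|_{H^1}.
\end{equation}
\end{lemma}
\begin{proof}
Let $\bar\phi$ be the mean of $\phi$ over a cell. The contribution of this cell to the left-hand sides in \eqref{comm} does not change when $\phi$ is replaced by $\phi-\bar\phi$; for the second one we use the symmetry of $G_z$. The Poincar\'e inequality now gives \eqref{comm}. In \eqref{mean} we replace $\phi\chi$ by $\phi\chi-\bar\phi\bar\chi$ on the cells which do not meet $\Gamma$, and use \eqref{layer} on the others.
\end{proof}

We omit the index $z$ when $z=-1$, writing $G$, $\omega$, $\omega_\e$ and $\ob$. Since $\av{b_{-1}}\le|Q_0|$, we have $\ob\ge|Q_1|$. By \eqref{ext} the form $\fb[\phi]=\fa[\phi]+\int\ob\phi^2$ is equivalent to $\|\phi\|_{H^1}^2$ on $W_\e$, uniformly in $\e$. Lemma \ref{Lav} gives
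\begin{equation}\label{schurapp}
\|\phi-G\phi-\omega_\e\phi\|\le C\e\|\phi\|_{H^1},\qquad\big|\fa[\phi]+(\phi-G\phi,\phi)-\fb[\phi]\big|\le C\e\|\phi\|^2_{H^1}.
\end{equation}

\section{Approximation of the resolvent of $A_\e$ in the operator norm}\label{s4}

We start with a smoothed two-scale expansion of the usual kind, cf. \cite{JKO,Sh}. Since $\partial_iq_{ij}=0$ and $\av{q_{ij}}=0$, there are $\Theta_{ikj}=-\Theta_{kij}\in H^1(\T^n)$ with zero mean such that $\partial_k\Theta_{ikj}=q_{ij}$. Let $\varrho$ be an even mollifier supported in the unit ball, and $\varrho_\e=\e^{-n}\varrho(\cdot/\e)$. For $u\in H^1(\R^n)$ with $\|u\|_*<\infty$ define
\[
g=\eta(d/\e)\,\varrho_\e*\nabla u,\qquad w=u+\e N^\e\cdot g,\qquad p_i=(\bA\nabla u)_i+\e\,\partial_k(\Theta^\e_{ikj}g_j),\qquad F=a_\e\nabla w-p.
\]
The field $p-\bA\nabla u$ is solenoidal, so
\begin{equation}\label{id}
\fa(w,\phi)=\int\bA\nabla u\cdot\nabla\phi+\int F\cdot\nabla\phi,\qquad\phi\in H^1(\R^n).
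\end{equation}

\begin{lemma}\label{Lcor}
If $\|u\|_*\le1$, then $\|\nabla w\|\le C$ and
\[
\|w-u\|+\|F\|_{L^2(\R^n\setminus\Gamma_\e)}\le C\e,\qquad\|F\|+\|\nabla w\|_{L^2(\Gamma_\e)}+\|\nabla(w-\wt w)\|\le C\e^{1/2}.
\]
In particular $\|w-\wt w\|\le C\e^{3/2}$ and $\fa[w-\wt w]=o(\e)$.
\end{lemma}
\begin{proof}
For a cell $Y$ with $\e$-neighbourhood $Y'$ and for $h\in L^2(\T^n)$,
\begin{equation}\label{moll}
\sup_Y|\varrho_\e*f|\le C\e^{-n/2}\|f\|_{L^2(Y')},\qquad\|h^\e\,\varrho_\e*f\|_{L^2(Y)}\le C\|h\|_{L^2(Q)}\|f\|_{L^2(Y')}.
\end{equation}
If $Y$ meets the support of $g$, then $Y'\subset\Omega_1$. Summing over the cells and using \eqref{layer}, we get $\|h^\e g\|\le C$ and
\[
\|h^\e g\|_{L^2(\Gamma_\e)}+\e\|h^\e\nabla g\|\le C\e^{1/2},\qquad\e\|h^\e\nabla g\|_{L^2(\R^n\setminus\Gamma_\e)}+\|\nabla u-g\|_{L^2(\Omega_1\setminus\Gamma_\e)}\le C\e.
\]
This proves the bounds for $w$, and the bound for $F$ in $\Gamma_\e$. In $\Omega_2\setminus\Gamma_\e$ we have $F=0$, while in $\Omega_1\setminus\Gamma_\e$ the definition of $q$ gives
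\begin{equation}\label{Fbulk}
F_i=\big((a^\circ I-\Ah)^\e(\nabla u-g)\big)_i+\e\,(a^\circ N_j\delta_{ik}-\Theta_{ikj})^\e\,\partial_kg_j+\e^2a_0\one_{Q_0}^\e\,\partial_iw.
\end{equation}
The remaining bound for $F$ follows.

On an inclusion $V$ of $I_\e$ we have $\|\nabla(w-\wt w)\|_{L^2(V)}\le C\|\nabla(w-\chi)\|_{L^2(V)}$ for every $\chi$ with $\nabla\cdot a_\e\nabla\chi=0$ in $V$. If the cell $Y$ of $V$ meets $\Gamma_\e$, take $\chi=0$; these inclusions contribute $O(\e)$ to $\|\nabla(w-\wt w)\|^2$. Otherwise take $\chi=\bar g\cdot(x+\e N^\e)$, where $\bar g$ is the value of $g$ at a point of $Y$. Then
\[
\partial_i(w-\chi)=(\partial_iu-g_i)+(\delta_{ij}+\partial_iN_j)^\e(g_j-\bar g_j)+\e N_j^\e\partial_ig_j.
\]
By \eqref{moll} its norm in $L^2(V)$ is at most $C\e\|\nabla^2u\|_{L^2(Y')}$, so these inclusions contribute $O(\e^2)$. The last two assertions follow from \eqref{ext} and from $\sup_{I_\e}a_\e\to0$.
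\end{proof}

Let $L=-\nabla\cdot\bA\nabla+\ob$ in $L^2(\R^n)$. Note that $L^{-1/2}$ maps $L^2(\R^n)$ boundedly into $H^1(\R^n)$.

\begin{proposition}\label{Pres}
In all cases $R_\e=G+\omega_\e L^{-1}\omega_\e+O(\e)$.
\end{proposition}
\begin{proof}
The operators are self-adjoint, so it is enough to compare their quadratic forms at a function $f$ with $\|f\|=1$.

\textbf{Step 1.} We have
\begin{equation}\label{var}
(R_\e f,f)=\max_{\chi\in H^1(\R^n)}\big\{2(f,\chi)-\fa[\chi]-\|\chi\|^2\big\}.
\end{equation}
Write $\chi=\phi+v$ with $\phi\in W_\e$ and $v\in H^1_0(I_\e)$. The terms containing $v$ are $2(f-\phi,v)-\fa[v]-\|v\|^2$, and their maximum is $(G(f-\phi),f-\phi)$. Hence
\begin{equation}\label{schur}
(R_\e f,f)=(Gf,f)+\max_{\phi\in W_\e}\big\{2(f,\phi-G\phi)-\fa[\phi]-(\phi-G\phi,\phi)\big\}.
\end{equation}
Put $h=\omega_\e f$. By \eqref{schurapp} the expression in braces differs from $\mathcal J(\phi)=2(h,\phi)-\fb[\phi]$ by at most $C\e(1+\|\phi\|_{H^1}^2)$. Both maxima over $W_\e$ are therefore attained in a ball $\|\phi\|_{H^1}\le C$, and they differ by $O(\e)$.

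\textbf{Step 2.} Let $u=L^{-1}h$, so that $\|u\|_*\le C$ by \eqref{reg}. For $\phi\in W_\e$ we have $\fa(\wt w,\phi)=\fa(w,\phi)$, and \eqref{id} gives
\[
r(\phi):=(h,\phi)-\fb(\wt w,\phi)=-\int F\cdot\nabla\phi+\int\ob(u-\wt w)\phi.
\]
By Lemma \ref{Lcor}, $|r(\phi)|\le C\e^{1/2}\|\phi\|_{H^1}$. Therefore
\[
0\le\max_{W_\e}\mathcal J-\mathcal J(\wt w)=\max_{\phi\in W_\e}\{2r(\phi)-\fb[\phi]\}\le C\e.
\]
Splitting the integral into the parts over $\Gamma_\e$ and over its complement, we also obtain from Lemma \ref{Lcor} that $\int F\cdot\nabla\wt w=O(\e)$. Thus
\[
\mathcal J(\wt w)=(h,\wt w)+r(\wt w)=(h,u)+O(\e)=(\omega_\e L^{-1}\omega_\e f,f)+O(\e).\qedhere
\]
\end{proof}

\section{Rate of convergence of the spectra and of the eigenfunctions}\label{s5}

The following partition of $\R^n$ replaces the partition into cells.

\begin{lemma}\label{Lpart}
Up to null sets, $\R^n$ is a disjoint union of measurable sets $Z_\zeta$, $\zeta\in\Z^n$, such that
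\[
Z_\zeta\subset\{|x-\e\zeta|\le C\e\},\qquad\big|\e^{-n}|Z_\zeta|-1\big|\le C\e,
\]
and $Z_\zeta\subset\Omega_1$ if $\e(\zeta+Q)\subset U_\e$, while $Z_\zeta\subset\Omega_2$ otherwise.
\end{lemma}
\begin{proof}
In a fixed neighbourhood $|d|<t_0$ of $\Gamma$ we use the coordinates $x=s+t\nu(s)$. There $dx=\mathfrak m_s(dt)\,ds$, and the density of $\mathfrak m_s$ lies between two positive constants. The set $E_s=\{t\in(-t_0,t_0):s+t\nu(s)\in U_\e\}$ coincides with $(0,t_0)$ outside $[-\sqrt n\e,\sqrt n\e]$.

Consider the non-decreasing map which carries $\mathfrak m_s|_{(0,t_0)}$ to a constant multiple of $\mathfrak m_s|_{E_s}$. It is obtained by equating the two normalized distribution functions, so it is jointly measurable in $(s,t)$. The constant is $1+O(\e)$, and points are moved by $O(\e)$. In the same way we map $(-t_0,0)$ to $(-t_0,t_0)\setminus E_s$. Extending by the identity, we obtain $\Xi:\R^n\to\R^n$ with $|\Xi(x)-x|\le C\e$. It carries Lebesgue measure on $\Omega_1$ to $(1+O(\e))\one_{U_\e}dx$, and Lebesgue measure on $\Omega_2$ to $(1+O(\e))\one_{\R^n\setminus U_\e}dx$. Take $Z_\zeta=\Xi^{-1}(\e(\zeta+Q))$.
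\end{proof}

Define
\begin{equation}\label{J}
(J_\e f)(x,y)=\big(\e^n/|Z_\zeta|\big)^{1/2}f(\e(\zeta+y)),\qquad x\in Z_\zeta,\ y\in Q.
\end{equation}
This is an isometry, and $\Pi=J_\e J_\e^*$ is the projector which averages in $x$ over the sets $Z_\zeta$.

\begin{remark}
For a smooth compactly supported $\varphi(x,y)$, periodic in $y$, the image of $\varphi(x,x/\e)$ under $J_\e$ converges to $\varphi$ in $L^2$. Hence strong two-scale convergence of $f_\e$ is the same as convergence of $J_\e f_\e$, and Theorem \ref{th1}(i) contains the resolvent convergence of \cite{Ch}.
\end{remark}

\begin{proof}[Proof of Theorem \ref{th1}]
\textbf{Step 1.} Write $G=G_U+G_\Sigma$, where the two terms act on the resonant inclusions and on $\Sigma_\e$ respectively. Let
\[
\omega_U=1-G_U1=\omega^\e\one_{U_\e}+\one_{\R^n\setminus U_\e},\qquad R'=G_U+\omega_UL^{-1}\omega_U\ge0.
\]
By \eqref{comm}, $\omega_\e L^{-1/2}=(1-G_\Sigma)\omega_UL^{-1/2}+O(\e)$. Since $G_\Sigma G_U=0$, Proposition \ref{Pres} becomes
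\begin{equation}\label{R2}
R_\e=R''+O(\e),\qquad R''=G_\Sigma+(1-G_\Sigma)R'(1-G_\Sigma).
\end{equation}
Here $G_\Sigma=0$ if $\Sigma_\e=\emptyset$, and $\|G_\Sigma\|\le C\e^\theta$ otherwise.

Let $G_0$ be the operator $\one_{\Omega_1}(x)(T+1)^{-1}$ in $L^2(\R^n\times Q)$, acting in the variable $y$. Let $(Mu)(x,y)$ be $\omega(y)u(x)$ for $x\in\Omega_1$ and $u(x)$ for $x\in\Omega_2$. Eliminating $v$ as in \eqref{schur}, we find $R_0=G_0+ML^{-1}M^*$.

By Lemma \ref{Lpart}, $J_\e G_U=G_0J_\e$, and $\Pi$ commutes with $G_0$. The same lemma and the Poincar\'e inequality in the balls $\{|x-\e\zeta|\le C\e\}$, which have bounded overlap, give $\|J_\e(\omega_U\phi)-M\phi\|\le C\e\|\phi\|_{H^1}$. That is, $J_\e\omega_UL^{-1/2}=ML^{-1/2}+O(\e)$. Therefore
\begin{equation}\label{sum}
R_0=J_\e R'J_\e^*+G_0(1-\Pi)+O(\e).
\end{equation}
Multiplying by $J_\e$ on the right and using \eqref{R2}, we obtain (i).

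\textbf{Step 2.} The main part of the right-hand side of \eqref{sum} is unitarily equivalent to $R'\oplus G_0|_{\ker\Pi}$. The spectrum of the second summand lies in the closure of $\{(1+\lambda_j)^{-1}:j\ge1\}$. Let $f$ be equal to $\varphi_j(x/\e)$ on one resonant inclusion, to $-\varphi_j(x/\e)$ on an adjacent one, and to zero elsewhere. Then $\omega_Uf$ has zero integral and is supported in a ball of radius $C\e$, so $\|\omega_Uf\|_{H^{-1}}\le C\e\|f\|$. Hence $\|R'f-(1+\lambda_j)^{-1}f\|\le C\e\|f\|$, uniformly in $j$. It follows that
\begin{equation}\label{haus}
\text{the Hausdorff distance between $\sigma(R')$ and $\sigma(R_0)$ is at most $C\e$.}
\end{equation}

\textbf{Step 3.} We show that $G_\Sigma$ moves the spectrum by $O(\e)$ even when $\theta<1$. Let $\mu\ge(1+\Lambda)^{-1}$, and let $\e$ be so small that $\|G_\Sigma\|\le\frac12(1+\Lambda)^{-1}$. With $Y=(1-G_\Sigma/\mu)^{1/2}$ and $H=(1-G_\Sigma)Y^{-1}$ we have
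\[
R''-\mu=Y(HR'H-\mu)Y,\qquad\|Y\|\le1,\quad\|Y^{-1}\|^2\le2.
\]
Comparing the norms of the inverses, we see that $\dist(\mu,\sigma(R''))$ and $\dist(\mu,\sigma(HR'H))$ agree up to a factor $2$. Since $H$ is invertible, $HR'H$ has the same spectrum as
\[
(R')^{1/2}H^2(R')^{1/2}=R'+(R')^{1/2}\one_{\Sigma_\e}(H^2-1)\one_{\Sigma_\e}(R')^{1/2}.
\]
The last term is $O(\e)$, because \eqref{layer} gives $\|\one_{\Sigma_\e}R'\one_{\Sigma_\e}\|=\|\one_{\Sigma_\e}L^{-1/2}\|^2\le C\e$. In view of \eqref{R2} and \eqref{haus}, each of the numbers $\dist(\mu,\sigma(R_\e))$ and $\dist(\mu,\sigma(R_0))$ is at most twice the other plus $C\e$. Taking $\mu=(1+\lambda)^{-1}$ proves (ii).

\textbf{Step 4.} Write $\lambda=\lambda_0$ and $\mu=(1+\lambda)^{-1}$. By \eqref{R2} and \eqref{sum}, $R_\e\oplus G_0|_{\ker\Pi}$ is unitarily equivalent to $R_0+o(1)$, and $\mu\notin\sigma(G_0)$. So the spectral projector of $R_\e$ for a small fixed neighbourhood of $\mu$ has rank $m$. Together with (ii), this proves the assertions on the eigenvalues. We denote this projector by $P_\e$.

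Let $u\in\mathcal N$, $\|u\|_{\mathcal N}=1$, and $\psi_0=\omega_{\lambda,\e}u$. The resolvent identity $GG_\lambda=\mu(G_\lambda-G)$ gives
\[
G\omega_{\lambda,\e}=\mu(\omega_{\lambda,\e}-\omega_\e),\qquad\av{\omega\,\omega_\lambda}=\mu\big(\lambda\av{\omega_\lambda}+\av\omega\big).
\]
By the first identity and \eqref{comm}, $G\psi_0=\mu(\psi_0-\omega_\e u)+O(\e)$ in $L^2$. Since $Lu=(\lambda\ob_\lambda+\ob)u$, the second identity and \eqref{mean} give $\omega_\e\psi_0=\mu Lu+O(\e)$ in $H^{-1}$. Proposition \ref{Pres} and \eqref{mean} now yield
\begin{equation}\label{quasi}
\|(R_\e-\mu)\psi_0\|\le C\e,\qquad\|\psi_0\|^2=1+O(\e).
\end{equation}
The rest of $\sigma(R_\e)$ stays away from $\mu$, so $\|(1-P_\e)\psi_0\|\le C\e$. Hence $u\mapsto P_\e\psi_0$ is an isometry up to $O(\e)$ between two spaces of dimension $m$. It is therefore onto, and \eqref{ratef} follows.
\end{proof}

\section{Two-scale convergence in the boundary layer and the first-order term}\label{s6}

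We keep the notation $\lambda=\lambda_0$, $\mu=(1+\lambda)^{-1}$, and write $b=b_\lambda$. Let $w$ and $F$ be constructed from $u\in\mathcal N$ as in Section \ref{s4}, and put
\[
\mathcal E_\e(\phi)=2\int F\cdot\nabla\phi+\fb[\phi],\qquad e_\e=\min_{W_\e}\mathcal E_\e.
\]
By Lemma \ref{Lcor} the minimizer satisfies $\|\phi\|_{H^1}^2\le C\e$. Conversely,
\begin{equation}\label{trial}
e_\e\le\mathcal E_\e(\wt\chi)\le\mathcal E_\e(\chi)+o(\e)\qquad\text{whenever }\|\chi\|^2_{H^1}\le C\e.
\end{equation}
Indeed, \eqref{ext} gives $\fa[\wt\chi]\le\fa[\chi]$ and $\|\chi-\wt\chi\|\le C\e^{3/2}$. By \eqref{id} and Lemma \ref{Lcor},
\[
\int F\cdot\nabla(\chi-\wt\chi)=\fa(w-\wt w,\chi-\wt\chi)-\lambda\int\ob_\lambda u(\chi-\wt\chi)=o(\e).
\]

The first lemma does not use \eqref{irr} or \eqref{rule}.

\begin{lemma}\label{Lred}
There is a quadratic form $\mathcal M_\e$ on $\mathcal N$ whose eigenvalues are $\lambda_{\e,i}-\lambda+O(\e^2)$, $i=1,\dots,m$, and such that for each $u\in\mathcal N$
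\begin{equation}\label{Me}
\mathcal M_\e[u]=\int F\cdot\nabla w+e_\e+\lambda\int\big(\ob_\lambda uw-\omega_{\lambda,\e}w^2\big)+o(\e).
\end{equation}
\end{lemma}
\begin{proof}
Let $\psi=\wt w+\lambda G_\lambda\wt w$, which depends linearly on $u$, and put
\[
\mathcal M_\e[u]=-(1+\lambda)^2\big((R_\e-\mu)\psi,\psi\big).
\]
Let $\|u\|_{\mathcal N}=1$. By \eqref{comm} and Lemma \ref{Lcor}, $\|\psi-\psi_0\|\le C\e$, so \eqref{quasi} holds for $\psi$. Replacing $\psi$ by $P_\e\psi$ therefore changes $\mathcal M_\e$ by $O(\e^2)$. The map $u\mapsto P_\e\psi$ is unitary up to $O(\e)$, and $(R_\e-\mu)P_\e=O(\e)$. So, up to $O(\e^2)$, the eigenvalues of $\mathcal M_\e$ are
\[
-(1+\lambda)^2\big((1+\lambda_{\e,i})^{-1}-\mu\big)=\lambda_{\e,i}-\lambda+O(\e^2).
\]

By the choice of $\psi$, the functional $r(\chi)=\fa(\psi,\chi)-\lambda(\psi,\chi)$ vanishes on $H^1_0(I_\e)$. For $\phi\in W_\e$, \eqref{id} and \eqref{mean} give
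\begin{equation}\label{res}
r(\phi)=\int F\cdot\nabla\phi+\lambda(\ob_\lambda u-\psi,\phi)=\int F\cdot\nabla\phi+O(\e)\|\phi\|_{H^1}.
\end{equation}
In \eqref{var} take $f=(1+\lambda)\psi$ and replace $\chi$ by $\psi+\chi$. Eliminating the component of $\chi$ in $H_0^1(I_\e)$ as in \eqref{schur}, we obtain the identity
\[
\mathcal M_\e[u]=r(\wt w)+\min_{\phi\in W_\e}\big\{2r(\phi)+\fa[\phi]+(\phi-G\phi,\phi)\big\}.
\]
The minimizer has $H^1$ norm $O(\e^{1/2})$. By \eqref{res} and \eqref{schurapp} the minimum is thus $e_\e+O(\e^{3/2})$. Finally, by Lemma \ref{Lcor} and the second estimate in \eqref{comm},
\[
r(\wt w)=\fa[\wt w]-\lambda(\wt w+\lambda G_\lambda\wt w,\wt w)=\fa[w]-\lambda\int\omega_{\lambda,\e}w^2+o(\e).
\]
It remains to apply \eqref{id} with $\phi=w$.
\end{proof}

Next we rewrite $\gamma$. For fixed $\nu$ and $\xi$ let
\[
\bp_i=(\sigma_t)_i+D_k(\eta\,\Theta_{ikj}\xi_j),\qquad\bF=\alpha_\nu\bE-\bp,\qquad e(\nu,\xi)=\inf_\Phi\int_{\T^n\times\R}\big(2\bF\cdot D\Phi+\alpha_\nu|D\Phi|^2\big),
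\]
where $\Phi\in C_0^\infty(\T^n\times\R)$. Then $\bF=0$ for $|t|>4\sqrt n$. Moreover $D\cdot\bp=0$, because $\Theta$ is skew and $\sigma_t\cdot\nu$ does not depend on $t$.

\begin{lemma}\label{Lgam}
We have
\begin{equation}\label{gam2}
\gamma(\nu,\xi)=\int_{\T^n\times\R}\bF\cdot\bE+e(\nu,\xi)-c_{jkl}(\nu_j\xi_k\xi_l-\xi_j\xi_k\nu_l).
\end{equation}
It is a quadratic form in $\xi$, and $|\gamma(\nu,\xi)|\le C_*|\xi|^2$, where $C_*$ depends only on $Q_0$, $a_i$ and $\wt a_i$.
\end{lemma}
\begin{proof}
Note that $\av\bp=\sigma_t$, and that $\bp=\Ah\xi+q\xi$ for large $t$. For large $t_1$, integration by parts over $|t|<t_1$ gives
\[
\int\bp\cdot(\bE+2D\Phi)=\int_{-t_1}^{t_1}\sigma_t\cdot\xi_t\,dt+c_{jkl}\xi_j\nu_k\xi_l.
\]
Since $\alpha_\nu|\bE+D\Phi|^2=(\bF+\bp)\cdot(\bE+2D\Phi)+\alpha_\nu|D\Phi|^2$, this proves \eqref{gam2}.

To bound $e$, pass to the variables $y\in Q$ and $\tau=t-y\cdot\nu$, in which $D=\nabla_y$. For each $\tau$, either $\alpha_\nu\ge c$ on $Q$, or $\alpha_\nu\ge c$ on $Q_1$ and $\alpha_\nu=0$ on $Q_0$. In the second case $\bF=-\bp$ is solenoidal in $Q_0$. So $\int_Q\bF\cdot\nabla_y\Phi\,dy$ does not change if $\Phi$ is replaced in $Q_0$ by its extension from $Q_1$. Hence
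\[
\Big|\int\bF\cdot D\Phi\Big|\le C|\xi|\Big(\int\alpha_\nu|D\Phi|^2\Big)^{1/2},
\]
and $-C|\xi|^2\le e\le0$. Being a finite infimum over $\Phi$ of a quadratic form in $(\xi,\Phi)$, the function $e$ is a quadratic form in $\xi$.
\end{proof}

Let $X=\Gamma\times\T^n\times\R$ with the measure $ds\,dy\,dt$. For a function $\Psi$ on $X$ and $x$ near $\Gamma$ put
\[
\Psi^\e(x)=\Psi\big(s(x),x/\e,d(x)/\e\big),
\]
where $s(x)$ is the point of $\Gamma$ nearest to $x$. If $\Psi$ has compact support, we extend $\Psi^\e$ by zero. Call $\Psi$ \emph{regular} if it is a bounded Borel function with compact support, continuous almost everywhere. Let $\mathcal A$ be the space of finite sums of products $h(y)\Psi$ with $h\in L^2(\T^n)$ and $\Psi$ regular.

\begin{lemma}\label{Leq}
Assume \eqref{irr}. If $h\in C(\T^n)$ and $\phi\in L^1(\Gamma)$, then $\int_\Gamma h^\e\phi\,ds\to\av h\int_\Gamma\phi\,ds$. If $h\in L^1(\T^n)$ and $\Psi$ is regular, then
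\begin{equation}\label{equi}
\e^{-1}\int h^\e\Psi^\e\,dx\to\int_Xh\Psi.
\end{equation}
\end{lemma}
\begin{proof}
For $k\in\Z^n\setminus\{0\}$ the function $s\mapsto k\cdot s$ has non-zero tangential gradient almost everywhere on $\Gamma$. By the coarea formula it carries $\phi\,ds$ to an absolutely continuous measure on $\R$. The Riemann--Lebesgue lemma gives the first assertion for $h=e^{2\pi ik\cdot y}$, and hence for continuous $h$.

Now put $x=s+\e t\nu(s)$, so that $\e^{-1}dx=(1+O(\e))\,ds\,dt$ and $x/\e=s/\e+t\nu(s)$. We obtain \eqref{equi} for $h=1$ and $\Psi=e^{2\pi ik\cdot y}\phi(s,t)$ with continuous $\phi$, and so for all continuous $\Psi$ with compact support. A regular $\Psi$ lies between two such functions with arbitrarily close integrals. This settles the case of continuous $h$. The general case follows by approximation, since $\Gamma_\e$ meets $O(\e^{1-n})$ cells and so $\int_{\Gamma_\e}|h^\e|\le C\e\|h\|_{L^1(Q)}$.
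\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
By Lemma \ref{Lred} it suffices to show that $\e^{-1}\mathcal M_\e[u]\to\mathcal M[u]$ for each $u\in\mathcal N$. We take $\nu=\nu(s)$ and $\xi=\nabla u|_{\Omega_1}(s)$, so that $\alpha=\alpha_\nu$, $\bE$ and $\bF$ become functions on $X$. The transmission conditions say that $\xi^-=\nabla u|_{\Omega_2}(s)$.

\textbf{Step 1.} Let $x\in\Gamma_\e$ have coordinates $(s,y,t)$. The inclusion in its cell consists of the points $x+\e(y'-y)$, $y'\in Q_0$, and at these points $d/\e=t+(y'-y)\cdot\nu+O(\e)$. Consequently, for any $\delta>0$ and small $\e$, outside the set where $\min_\pm|t-y\cdot\nu+\ell_\pm(\nu)|\le\delta$ we have
\begin{equation}\label{class}
a_\e=\alpha^\e+o(1)\ \text{ uniformly},\qquad\one_{U_\e}=\big(\one_{\{t>y\cdot\nu-\ell(\nu)\}}\big)^\e.
\end{equation}
Here we used \eqref{rule}. Applying \eqref{equi} to the exceptional set and letting $\delta\to0$, we see that both substitutions \eqref{class} are accurate to $o(\e)$ in $L^1(\Gamma_\e,|h^\e|dx)$ for each $h\in L^1(\T^n)$.

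Since $\nabla u$ is continuous up to $\Gamma$ from either side, uniformly in $\Gamma_\e$
\[
\nabla u=(\xi_t)^\e+o(1),\qquad g=(\eta\xi)^\e+o(1),\qquad\e\,\partial_kg=(\eta'\nu_k\xi)^\e+o(1).
\]
Together with Lemma \ref{Lcor}, this gives
\begin{equation}\label{prof}
\|\nabla w-\bE^\e\|^2_{L^2(\Gamma_\e)}+\|F-\bF^\e\|^2=o(\e).
\end{equation}
The components of $\bF$ and of $\bE\one_{\{|t|<K\}}$ belong to $\mathcal A$.

\textbf{Step 2.} Consider the first term of \eqref{Me}. By \eqref{prof} and \eqref{equi},
\[
\e^{-1}\int_{\Gamma_\e}F\cdot\nabla w\to\int_X\bF\cdot\bE.
\]
In $\Omega_1\setminus\Gamma_\e$ we use \eqref{Fbulk}. Its first term is $o(\e)$ in $L^2$. Indeed, $\nabla u|_{\Omega_1}$ extends to a field $V\in H^1(\R^n)$, and $\|V-\varrho_\e*V\|=o(\e)$ by Plancherel's theorem, since $\varrho$ is even. Also $\partial_iw=(\delta_{il}+\partial_iN_l)^\e g_l+O(\e)$ in $L^2(\Omega_1\setminus\Gamma_\e)$.

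We apply the mean value property of periodic functions. By \eqref{moll} and density, it remains valid when the slow factors are mollifications of fixed functions from $L^2(\Omega_1)$. Integration by parts in $y$ gives
\[
\big\langle(a^\circ N_j\delta_{ik}-\Theta_{ikj})(\delta_{il}+\partial_iN_l)\big\rangle=c_{jkl}-c_{lkj}.
\]
Therefore
\[
\e^{-1}\int_{\Omega_1\setminus\Gamma_\e}F\cdot\nabla w\to(c_{jkl}-c_{lkj})\int_{\Omega_1}\partial_j\partial_ku\,\partial_lu=-\int_\Gamma c_{jkl}(\nu_j\xi_k\xi_l-\xi_j\xi_k\nu_l)\,ds.
\]
For the last equality, note that by skew symmetry in $(j,l)$ the product $\partial_j\partial_ku\,\partial_lu$ may be replaced by $\partial_j(\partial_ku\,\partial_lu)$.

\textbf{Step 3.} We prove that
\begin{equation}\label{elim}
\e^{-1}e_\e\to\int_\Gamma e(\nu,\xi)\,ds.
\end{equation}
Let $\mathcal D$ be the span of the products of functions from $C^1(\Gamma)$ and from $C_0^\infty(\T^n\times\R)$. For $\Phi\in\mathcal D$ the function $\chi=\e\Phi^\e$ is supported in a layer $\Gamma_\e$. There $\chi=O(\e)$ and $\nabla\chi=(D\Phi)^\e+O(\e)$. By \eqref{trial}, \eqref{equi} and Step 1,
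\[
\limsup\e^{-1}e_\e\le\int_X\big(2\bF\cdot D\Phi+\alpha|D\Phi|^2\big).
\]
By density this extends to all $\Phi\in L^2(\Gamma;H^1(\T^n\times\R))$. The infimum defining $e$ can be taken over a fixed countable set, so we can choose $\Phi(s,\cdot)$ measurably and almost optimally. This gives the upper bound in \eqref{elim}.

For the lower bound let $\phi_\e$ be the minimizers, so that $\|\nabla\phi_\e\|^2\le C\e$, and pass to a subsequence realizing the lower limit. By \eqref{equi},
\[
\limsup\e^{-1}\Big|\int\nabla\phi_\e\cdot\Psi^\e\Big|\le C\|\Psi\|_{L^2(X)},\qquad\Psi\in\mathcal A^n.
\]
A diagonal argument and the Riesz theorem give a further subsequence and $V\in L^2(X)^n$ such that
\[
\e^{-1}\int\nabla\phi_\e\cdot\Psi^\e\to\int_XV\cdot\Psi\qquad\text{for all }\Psi\in\mathcal A^n.
\]
By \eqref{prof}, $\e^{-1}\int F\cdot\nabla\phi_\e\to\int_X\bF\cdot V$. For continuous $\Psi$ with compact support we pass to the limit in
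\[
\e^{-1}\fb[\phi_\e]\ge\e^{-1}\int a_\e\big(2\nabla\phi_\e\cdot\Psi^\e-|\Psi^\e|^2\big),
\]
and then let $\Psi\to V$ in $L^2(X)^n$. The result is
\begin{equation}\label{low}
\liminf\e^{-1}e_\e\ge\int_X\big(2\bF\cdot V+\alpha|V|^2\big).
\end{equation}

It remains to identify $V$. Passing to the limit in $\int(\partial_i\phi_\e\,\partial_j\chi-\partial_j\phi_\e\,\partial_i\chi)=0$ with $\chi=\e\Phi^\e$, $\Phi\in\mathcal D$, we find that $D_iV_j=D_jV_i$ on $\T^n\times\R$ for almost every $s$. So the Fourier transform of $V(s,\cdot)$ at $(k,\tau)\in\Z^n\times\R$ is parallel to $2\pi k+\tau\nu$. For each $k$ this vector is non-zero for almost every $\tau$. Hence a field with this property which is orthogonal to all $D\Phi$ must vanish. This means that $V(s,\cdot)$ lies in the $L^2$ closure of $\{D\Phi:\Phi\in C_0^\infty(\T^n\times\R)\}$. The right-hand side of \eqref{low} is therefore at least $\int_\Gamma e$, and \eqref{elim} is proved.

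By \eqref{gam2}, the first two terms of \eqref{Me} add up to $\e\int_\Gamma\gamma(\nu,\xi)\,ds+o(\e)$.

\textbf{Step 4.} Substitute $w=u+\e N^\e\cdot g$ into the third term of \eqref{Me}. The set $\Sigma_\e$ contributes $O(\e^{1+\theta})$. So, up to $o(\e)$, this term equals
\[
\lambda^2\int_{\Omega_1}(\av b-b^\e)u^2+\lambda^2\int b^\e(\one_{\Omega_1}-\one_{U_\e})u^2+\e\lambda\int(\av{\omega_\lambda}-2\omega_\lambda)^\e\,u\,N^\e\cdot g.
\]
Since $b$ is bounded, $\av b-b=\nabla\cdot B$ for a continuous periodic field $B$ with zero mean. The first integral is then
\[
-\e\int_\Gamma B^\e\cdot\nu\,u^2-\e\int_{\Omega_1}B^\e\cdot\nabla(u^2),
\]
which is $o(\e)$ by Lemma \ref{Leq} and the mean value property. By \eqref{class} and \eqref{equi}, the second integral is
\[
\e\int_Xb\,\big(\one_{\{t>0\}}-\one_{\{t>y\cdot\nu-\ell\}}\big)u^2+o(\e)=\e\int_\Gamma\av{b\,(y\cdot\nu-\ell(\nu))}u^2\,ds+o(\e).
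\]
As $\av N=0$, the last integral tends to
\[
-2\lambda\av{bN}\cdot\int_{\Omega_1}u\nabla u=\lambda\int_\Gamma\av{bN}\cdot\nu\,u^2\,ds.
\]
The three terms add up to $\e\int_\Gamma\kappa(\nu)u^2\,ds+o(\e)$, which completes the proof.
\end{proof}

\section{Optimality of the error bound and of the condition on the normal}\label{s7}

\begin{proof}[Proof of Theorem \ref{th3}]
\textbf{Step 1.} In both cases of (i) we have $\wt a_1=\wt a_2=0$, so $\gamma$ is the same. Since $\lambda_0^2\av{b_{\lambda_0}}=\beta(\lambda_0)-\lambda_0$, the two forms $\mathcal M$ differ by
\[
(\lambda_0-\beta(\lambda_0))\int_\Gamma\big(\ell_+(\nu)-\ell_-(\nu)\big)u^2\,ds.
\]
This form is positive definite on $\mathcal N$. Indeed, if $u=0$ on $\Gamma$, then $u=0$ in $\Omega_1$, because $\beta(\lambda_0)<0$. Then $u$ is a compactly supported solution of $-a_2\Delta u=\lambda_0u$ in $\R^n$, so $u=0$. The min-max principle gives (i).

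\textbf{Step 2.} We use the radial modes of \cite[\S6]{KS}. Let $Q_0$ have radius $r_0$. By symmetry $\Ah=aI$ with $a>0$, the function $b_{\lambda_0}$ is even and $N$ is odd with respect to the centre of $Q$. Hence
\[
\kappa=\pm r_0(\lambda_0-\beta(\lambda_0)),
\]
with the upper sign in the case $(\mathrm B_0)$ and the lower sign otherwise. Between $\lambda_1$ and its next pole, $\beta$ increases from $-\infty$ to $+\infty$. So we can choose $\lambda_0>\lambda_1$ in a gap such that the number $k=(-\beta(\lambda_0)/a)^{1/2}$ satisfies $4C_*k^2<r_0\lambda_1$.

Let $f_-(|x|)$ be a non-zero regular radial solution of $-a_2\Delta f=\lambda_0f$. Let $f_+(|x|)$ be a positive radial solution of $\Delta f=k^2f$ decaying at infinity, so that $f_+'/f_+\to-k$. Between consecutive zeros of $f_-$, the ratio $f_-'/f_-$ runs from $+\infty$ to $-\infty$. Hence there are arbitrarily large $\rho$ with
\[
a_2f_-'(\rho)/f_-(\rho)=af_+'(\rho)/f_+(\rho).
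\]
If $\Omega_2$ is the ball of such a radius, then $\mathcal N$ contains a radial function $u$ with $u\ne0$ and $|\nabla u|_{\Omega_1}|\le2k|u|$ on $\Gamma$. By Lemma \ref{Lgam}, $|\gamma|<|\kappa|u^2$ on $\Gamma$. Thus $\mathcal M[u]\ne0$, which proves (ii).

\textbf{Step 3.} Let $\Omega$ be a smooth bounded convex domain containing the origin, whose boundary is strictly convex except for a closed disc in the plane $x_1=1$. Fix $\lambda_0$ in a gap and let $\Omega_2=\rho\Omega$. Consider the bottom of the spectrum of $-\nabla\cdot\bA\nabla-\lambda_0\ob_{\lambda_0}$. Rescaling to $\Omega$ shows that it is a concave, hence continuous, function of $\rho^{-2}$. It tends to $-\lambda_0$ as $\rho\to\infty$, and by the Poincar\'e inequality it is positive for small $\rho$. Choose $\rho$ for which it is zero. The essential spectrum starts at $-\beta(\lambda_0)>0$, so $\mathcal N$ contains a positive ground state.

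We compare \eqref{Me} in the cases $(\mathrm B_0)$ and $(\mathrm B_1)$. The function $w$ is the same, and the coefficients differ by $O(\e)$ on $\wt\Omega_0^\e$ only. So the first terms agree up to $o(\e)$. The second terms do as well, by \eqref{trial} applied in each case to the minimizer of the other. The third terms differ by
\[
-\lambda_0^2\int_{\wt\Omega_0^\e}b_{\lambda_0}^\e u^2+o(\e)=\frac{\lambda_0-\beta(\lambda_0)}{|Q_0|}\int_{\wt\Omega_0^\e}u^2+o(\e).
\]
Let $S$ be the sum of the squares of the elements of an orthonormal basis of $\mathcal N$; it is positive. Taking traces in Lemma \ref{Lred}, we see that if all the limits in (iii) existed in both cases, then $\e^{-1}\int_{\wt\Omega_0^\e}S$ would converge.

Let $\Gamma'$ be the flat part of $\Gamma$. Lemma \ref{Leq} applies on $\Gamma\setminus\Gamma'$, so the contribution of the points with $s(x)\notin\Gamma'$ converges. The contribution of the other points tends to $0$ along $\rho/\e\in\Z$, when $\Gamma'$ meets no inclusion. It tends to $|Q_0|\int_{\Gamma'}S\,ds>0$ along $\rho/\e\in y_1+\Z$ with a fixed $y\in Q_0$, when $\Gamma'$ cuts a complete layer of inclusions. This contradiction proves (iii).
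\end{proof}

\begin{remark}
The mechanism in Step 3 is the dependence on the phase of a flat side, first observed in \cite{SV}. We have not determined the limit points in that situation, nor a rate for the remainder in Theorem \ref{th2}. Our proofs also do not cover defects with corners, or boundary inclusions more general than $(\mathrm B_0)$ and $(\mathrm B_\theta)$, such as the cut inclusions of arbitrary softness allowed in \cite{KS}.
\end{remark}

\end{document}
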